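\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\lev}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\nn}{\mathbf n}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\Var}{Var}

\title{A Kac-Rice formula for the Betti numbers of a level set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth random field on $\R^D$, not necessarily Gaussian. We
express the expected number of connected components of a compact level
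set or excursion set, and all its other expected Betti numbers, as
decreasing limits of Kac-Rice integrals. The weights in these integrals
are explicit, do not depend on the field, and are multilinear in its
gradients. No formula of finite order counts components. For stationary
fields we obtain a translation-invariant formula for the Nazarov-Sodin
constant, with a polynomial rate of convergence. For the random plane
wave its integrands are built from Bessel functions. We end with
extensions to closed manifolds and higher codimension, and with examples.
\end{abstract}

\maketitle

\section{Introduction and motivation}

\subsection{From the measure of a level set to its topology}

The formula of Kac \cite{Kac} and Rice \cite{Rice} gives the mean measure
of a level set in terms of the law of the field and its derivative at one
point; see the books \cite{AT,AW}. Armentano, Aza\"is and Le\'on
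\cite{AAL} proved it for non-Gaussian fields under weak hypotheses, with
weights and at every order. In their introduction they single out what
the theory has mostly left open: to compute geometric quantities other
than the measure.

The first such quantity is the number of connected components, and after
it come the other Betti numbers. Their alternating sum, the Euler
characteristic, is the integral of a local expression, and its expectation
is the subject of \cite{AT}. An individual Betti number is not local, and
for this reason it is usually regarded as inaccessible to the Kac-Rice
method, except through inequalities. We refer to the survey \cite{Wig}.

Nazarov and Sodin \cite{NS09,NS16} proved that the number of nodal
components of a stationary Gaussian field obeys a law of large numbers.
The limit $\nu$ comes from an ergodic theorem. It can be written as the
expectation of a functional of the whole nodal domain of the origin, but
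this gives no explicit expression in terms of the covariance. For the
random plane wave, Bogomolny and Schmit \cite{BS} had predicted a value,
which simulations do not confirm \cite{BK}, and the rigorous bounds are
far apart \cite{IR}. Beliaev, McAuley and Muirhead \cite{BMM} write $\nu$
as an integral over critical points, but the saddles have to be classified
according to their global connections. For random real hypersurfaces and
for higher Betti numbers there are upper and lower bounds \cite{GW,LL},
existence results for limits \cite{SW,WigB}, and asymptotics at high
levels \cite{TK}.

In this paper we give exact formulas. Each expected Betti number is the
decreasing limit of Kac-Rice integrals, in which $n$ points of the level
set are joined in a cycle by the gradient of the Newtonian kernel. A
screened version of the same integrals converges to $\nu$. We know of no
earlier formula of this type. The closest in spirit is the Rice series for
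the distribution of the maximum \cite[Chapter 5]{AW}, which also reaches a
non-local quantity through Kac-Rice integrals of all orders.

\subsection{The method}

On a closed hypersurface, the double layer operator of Neumann and
Poincar\'e has its spectrum in $[-1,1]$, and the eigenvalues $\pm1$ count
the components. This goes back to Poincar\'e and Plemelj; see \cite{KPS},
where the variational principle that we use is also explained. The link
between layer potentials on differential forms and Betti numbers is known
as well \cite{MMT}, and cyclic integrals of such kernels occur in the
multiple scattering expansions of Balian, Bloch and Duplantier
\cite{BB,BD}. So the deterministic Lemma \ref{l:trace} below is essentially
classical.

Our starting point is that the kernel of this operator involves only
positions and normals. The traces of its powers are therefore within reach
of the Kac-Rice formula, and the normalization of the normals cancels the
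Jacobian. Two things then have to be proved. First, the traces must be
integrable, although a random level set comes arbitrarily close to being
singular. For this we quantify the local time argument of
\cite[Proposition 2.2]{AAL}. Second, in infinite volume we must show that
the eigenvalues near $\pm1$ have the same density as the components.

\section{Main results}

Throughout, $D\ge2$, $X:\R^D\to\R$ is a random field and $u\in\R$. We write
\[
 \lev_u=\{X=u\},\qquad E_u=\{X\ge u\},\qquad \nn=X'/|X'| .
\]
We denote by $\sigma$ the $(D-1)$-dimensional Hausdorff measure and by
$b_k$ the Betti numbers with real coefficients. Our hypotheses are the
following.
\begin{enumerate}
\item[(H1)] The paths of $X$ are $C^\infty$. For every $j\geq0$ and every
compact set $T$, the variable $\sup_T|X^{(j)}|$ has moments of all orders.
\item[(H2)] There is $\gamma>0$ such that, for every compact set $T$,
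\[
 \int_T\P\big(|X(t)-u|\le r^2,\ |X'(t)|\le r\big)\,dt\le C_T\,r^{D+\gamma},
 \qquad 0<r\le1 .
\]
\end{enumerate}
Condition (H2) holds with $\gamma=2$ if $(X(t),X'(t))$ has a density which
is bounded, locally uniformly in $t$.

To write our integrals in the usual Kac-Rice form we need the hypotheses of
\cite{AAL} at $n$ points.
\begin{enumerate}
\item[(KR$_n$)] For pairwise distinct $t=(t_1,\dots,t_n)$, the vector
$(X(t_1),\dots,X(t_n))$ has a continuous density $p_t$, bounded locally
uniformly in $t$. The law of $X$ given this vector is defined for every
value of the vector, and depends continuously on it for weak convergence
in $C^1$.
\end{enumerate}
For a Gaussian field this only requires the vectors to be non-degenerate.
We abbreviate $\E(\,\cdot\mid X(t_1)=\dots=X(t_n)=u)$ to $\E_{t,u}$, and
$p_t(u,\dots,u)$ to $p_t(u)$.

We now define the weights. For $0\le m\le1$, let $G_m$ be the standard
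fundamental solution of $-\Delta+m^2$, and put
\begin{equation}\label{e:g}
 g_m(z)=-2\nabla G_m(z)=\vartheta(m|z|)\,\frac{2z}{s_D|z|^D}.
\end{equation}
Here $s_D$ is the area of the unit sphere of $\R^D$, $\vartheta(0)=1$, and
$0<\vartheta(s)\le Ce^{-s/2}$. For $D=2$, $\vartheta(s)=sK_1(s)$, where
$K_1$ is the modified Bessel function. For $D=3$,
$\vartheta(s)=(1+s)e^{-s}$.

Let $\varepsilon(v)$ be exterior multiplication by $v\in\R^D$, and let
$\iota(v)$ be its adjoint. Indices are cyclic, so that $t_0=t_n$. For
$0\le k\le D-1$ define
\begin{equation}\label{e:W}
 W^m_{k,n}(t,v)=\tr_{\Lambda^k\R^D}\Big[\iota\big(g_m(t_0-t_1)\big)\varepsilon(v_1)
 \cdots\iota\big(g_m(t_{n-1}-t_n)\big)\varepsilon(v_n)\Big].
\end{equation}
This is linear in each $v_i$. For $k=0$, the case of connected components,
\[
 W^m_{0,n}(t,v)=\prod_{i=1}^n\big\langle g_m(t_{i-1}-t_i),v_i\big\rangle .
\]
We write $\nn(t)=(\nn(t_1),\dots,\nn(t_n))$, and similarly $X'(t)$.

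The weights are singular on the diagonals and change sign. The first
result says that they are nevertheless integrable. For $z\in\Z^D$ let
$Q_z=z+[0,1)^D$, let $Q_z^{+a}$ be its closed $a$-neighbourhood, and put
$w_m(z)=(1+|z|)^{1-D}e^{-m|z|/2}$.

\begin{prop}[Bulinskaya-type estimate]\label{p:int}
Assume {\rm(H1)} and {\rm(H2)}. Then $u$ is a.s.\ a regular value of $X$.
For $n\ge D$ and $z_1,\dots,z_n\in\Z^D$,
\[
 \E\int_{\prod_i(\lev_u\cap Q_{z_i})}\big|W^m_{k,n}(t,\nn(t))\big|\,d\sigma^n(t)
 \le C\prod_{i=1}^n w_m(z_{i-1}-z_i).
\]
The constant depends only on $D$, $n$ and the bounds in {\rm(H1)} and
{\rm(H2)} for the sets $Q_{z_i}^{+2}$.
\end{prop}

\begin{thm}[Kac-Rice formula for Betti numbers]\label{t:main}
Assume {\rm(H1)} and {\rm(H2)}, and that $E_u$ is contained in a
deterministic ball. For $0\le k\le D-1$ and $n\ge D$ let
\[
 I_{k,n}=\E\int_{\lev_u^n}W^0_{k,n}(t,\nn(t))\,d\sigma^n(t).
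\]
\begin{enumerate}
\item[(a)] As $n\to\infty$,
\begin{equation}\label{e:main}
 I_{k,2n}\ \downarrow\ \E\,b_k(\lev_u),\qquad
 \tfrac12\big(I_{k,2n}+I_{k,2n+1}\big)\ \downarrow\ \E\,b_k(E_u).
\end{equation}
\item[(b)] Under {\rm(KR$_n$)},
\begin{equation}\label{e:kr}
 I_{k,n}=\int_{(\R^D)^n}\E_{t,u}\big(W^0_{k,n}(t,X'(t))\big)\,p_t(u)\,dt,
\end{equation}
and the integral converges absolutely.
\item[(c)] With or without {\rm(KR$_n$)},
\begin{equation}\label{e:orth}
 I_{k,n}=\lim_{\eta\to0}\int_{(\R^D)^n}\Phi^\eta_{k,n}(t)\,
 \P\big(X(t_1)\ge u,\dots,X(t_n)\ge u\big)\,dt,
\end{equation}
where the smooth kernels $\Phi^\eta_{k,n}$ are given by \eqref{e:Phi} and
do not depend on $X$.
\end{enumerate}
\end{thm}

\begin{rem}
There is no absolute value in \eqref{e:kr}. For a Gaussian field the
conditional expectation is therefore given in closed form by Wick's rule.
By monotonicity, every term in \eqref{e:main} is an upper bound for its
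limit.
\end{rem}

\begin{rem}
The limit in $n$ cannot be avoided; see Proposition \ref{p:no}. Closed
manifolds and vector-valued fields reduce to Theorem \ref{t:main}; see
Section \ref{s:man}.
\end{rem}

Now let $X$ be stationary. Mark each bounded component of $\lev_u$ at its
smallest point in the lexicographic order, and let $\nu$ be the intensity
of the marks. For a Gaussian field this is the Nazarov-Sodin constant.

\begin{thm}[Formula for the Nazarov-Sodin constant]\label{t:NS}
Let $X$ be stationary and satisfy {\rm(H1)}. Assume that $(X(0),X'(0))$ has
a bounded density. For $n\ge D$ let
\[
 a_n=\E\int_{(\lev_u\cap Q_0)\times\lev_u^{2n-1}}
 W^{1/n}_{0,2n}(t,\nn(t))\,d\sigma^{2n}(t).
\]
Then $\nu<\infty$ and, with $C$ independent of $n$,
\begin{equation}\label{e:rate}
 \nu\big(1-4n^{-1/2}\big)-2n^{-D/4}\ \le\ a_n\ \le\ \nu+Cn^{-1/(4D(D+1))}.
\end{equation}
If {\rm(KR$_n$)} holds for all $n$, then, with $t_1=0$,
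\begin{equation}\label{e:NS}
 \nu=\lim_{n\to\infty}\int_{(\R^D)^{2n-1}}
 \E_{t,u}\Big(\prod_{i=1}^{2n}\big\langle g_{1/n}(t_{i-1}-t_i),X'(t_i)\big\rangle\Big)
 \,p_t(u)\,dt_2\cdots dt_{2n}.
\end{equation}
The $n$-th integral converges absolutely and equals $a_n$.
\end{thm}

\begin{rem}
Theorem \ref{t:NS} needs neither ergodicity nor decay of correlations, and
unbounded components are allowed. We prove this translation-invariant
version only for the number of components. We do not evaluate the limit
numerically, and we do not claim that the exponents in \eqref{e:rate} are
optimal.
\end{rem}

\section{Proof of Proposition \ref{p:int}}

Put $f=X-u$ and $\Gamma=\lev_u$. Call an open ball $B$ of radius $r\le1$
\emph{good} if $f$ has no zero in $B$, or if
\[
 10\,r\sup_B|f''|<\inf_B|f'| .
\]
Let $\rho(x)$ be the supremum of the radii of the good balls centred at
$x$, with $\rho(x)=0$ if there are none. A ball contained in a good ball
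is good, so $\rho$ is $1$-Lipschitz. It vanishes exactly where $f$ and
$f'$ both vanish.

If $y,y'\in\Gamma$ lie in a good ball of radius $r$, Taylor's formula gives
\begin{equation}\label{e:flat}
 |\nn(y)-\nn(y')|\le\frac{|y-y'|}{5r},\qquad
 |\langle\nn(y),y-y'\rangle|\le\frac{|y-y'|^2}{20r}.
\end{equation}
So in a good ball $\Gamma$ is a Lipschitz graph with constant at most $1$,
and its curvatures are at most $1/r$. For $x\in\Gamma$, the function $f$ is
monotone and changes sign along each segment parallel to $\nn(x)$ in the
cylinder centred at $x$ of radius and half-height $\rho(x)/2$. Hence
$\Gamma\cap B(x,\rho(x)/2)$ lies in one component of $\Gamma$.

Define
\[
 N_z(h)=\int_{Q_z^{+1}}\rho(x)^{-D}\ind_{\rho(x)<h}\,dx,\qquad
 N_z=N_z(2),\qquad \rho_z=\inf_{Q_z}\rho .
\]

\begin{lem}\label{l:N}
Let $0<\gamma'<\gamma$, and let $Z\ge0$ have moments of all orders. Then
$\E(ZN_z(h))\le Ch^{\gamma'}$ for all $h>0$, where $C$ depends on $Z$ only
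through its moments. Moreover $\rho_z>0$ a.s., and $\log(1/\rho_z)$ has
moments of all orders.
\end{lem}

\begin{proof}
Let $M=1+\sup_{Q_z^{+2}}|f''|$. Suppose that $x\in Q_z^{+1}$ and
$\rho(x)<r\le1$. The ball $B(x,r)$ is not good, so it contains a zero of
$f$, and the infimum of $|f'|$ on it is at most $10rM$. Thus
$|f'|\le12rM$ on this ball, and $|f(x)|\le12r^2M$.

Fix a small $\eta>0$. If $12M\le r^{-\eta}$, the point $x$ satisfies the
two inequalities of (H2) with $r^{1-\eta}$ in place of $r$. The event that
$12M$ or $Z$ exceeds $r^{-\eta}$ has probability $O(r^p)$ for every $p$.
Therefore
\[
 \E\Big(Z\,\big|\{x\in Q_z^{+1}:\rho(x)<r\}\big|\Big)
 \le Cr^{(1-\eta)(D+\gamma)-\eta}+Cr^{D+\gamma}\le Cr^{D+\gamma'}.
\]
Summing over dyadic $r$ gives the first claim.

If $\rho_z<r\le1/2$, then $\rho<2r$ on a ball of radius $r$ contained in
$Q_z^{+1}$, so $N_z(2r)\ge c$. By Markov's inequality,
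$\P(\rho_z<r)\le Cr^{\gamma'}$.
\end{proof}

In particular $u$ is a.s.\ a regular value. We record two further bounds:
\begin{equation}\label{e:whit}
 \int_{\Gamma\cap Q_z}\rho^{1-D}\,d\sigma\le CN_z,\qquad
 \#\{\text{components of $\Gamma$ meeting }Q_z\}\le CN_z .
\end{equation}
For the first, use
$\rho(y)^{1-D}\le C\int_{B(y,\rho(y)/4)}\rho(x)^{1-2D}dx$ and Fubini's
theorem. For given $x$, the relevant points $y$ lie in the good ball
$B(x,\rho(x)/3)$, where $\Gamma$ has measure at most $C\rho(x)^{D-1}$.
For the second, choose a point $y\in Q_z$ in each component. The balls
$B(y,\rho(y)/10)$ are disjoint, and each contributes at least $c$ to $N_z$.

The next lemma uses Rolle's theorem in the way of Yomdin \cite{Yom} and
B\"ar \cite{Bar}. Let
\[
 A_z=\sup\big\{r^{1-D}\sigma\big(\Gamma\cap Q_z\cap B(x,r)\big):x\in\R^D,\ r>0\big\}.
\]

\begin{lem}\label{l:A}
The variable $A_z$ has moments of all orders.
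\end{lem}

\begin{proof}
Fix $j\ge2$, on which the constants may depend, and let
$M=1+\sup_{Q_z^{+1}}|f^{(j+1)}|$. Let $0<s\le1$, and suppose first that
\begin{equation}\label{e:tame}
 \mu(x):=\max_{0\le i\le j}s^i|f^{(i)}(x)|\ge Ms^{j+1}
 \quad\text{for all }x\in Q_z .
\end{equation}
Fix $x\in Q_z$ and an index $i$ attaining the maximum. If $c$ is small,
Taylor's formula gives
\[
 |f^{(i)}(y)-f^{(i)}(x)|\le\tfrac14|f^{(i)}(x)|,\qquad y\in B(x,cs).
\]
If $i=0$, this ball misses $\Gamma$. If $i\ge1$, there is a spherical cap
of radius $c$ of directions $v$ with
$|\partial_v^if(x)|\ge\frac12|f^{(i)}(x)|$. By Rolle's theorem, a line in
such a direction meets $\Gamma\cap B(x,cs)$ in at most $j$ points.

Choose $v_1,\dots,v_D$ in the cap so that
$\sum_l|\langle v_l,e\rangle|\ge c$ for all unit vectors $e$. The area
formula for the projections along the $v_l$ shows that the part of
$\Gamma\cap B(x,cs)$ in any ball of radius $r$ has measure at most
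$C\min(r,s)^{D-1}$. Covering $Q_z$ by such balls $B(x,cs)$ with bounded
overlap, we get $A_z\le C/s$.

If \eqref{e:tame} fails at $x$, then $|f|\le CMs^{j+1}$ and
$|f'|\le CMs^j$ on $B(x,s)$. When $CM\le1/s$, this whole ball satisfies
the inequalities of (H2) with $r=s^{j/2}$. By Markov's inequality,
\[
 \P(A_z>C/s)\le\P(CM>1/s)+Cs^{-D}s^{j(D+\gamma)/2}\le Cs^{j-D}.
\]
Since $j$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:int}]
For $x\in\Gamma$ let $\tau_x=\iota(\nn(x))\varepsilon(\nn(x))$. This is
the orthogonal projection onto tangential forms, and
$\varepsilon(\nn(x))\tau_x=\varepsilon(\nn(x))$. Put
\begin{equation}\label{e:ker}
 \K_m(x,y)=\tau_x\,\iota\big(g_m(x-y)\big)\,\varepsilon(\nn(y)).
\end{equation}
By cyclicity of the trace,
\begin{equation}\label{e:cyc}
 W^m_{k,n}(t,\nn(t))=\tr_{\Lambda^k\R^D}\big[\K_m(t_0,t_1)\cdots\K_m(t_{n-1},t_n)\big].
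\end{equation}
The identity
$\iota(a)\varepsilon(v)+\varepsilon(v)\iota(a)=\langle a,v\rangle$ gives
\[
 \|\K_m(x,y)\|\le|\langle g_m(x-y),\nn(y)\rangle|
 +|\nn(x)\wedge\nn(y)|\,|g_m(x-y)| .
\]
If $|x-y|<\rho(x)/2$ we apply \eqref{e:flat}. Otherwise
$\rho(x)+\rho(y)\le5|x-y|$. In both cases
\begin{equation}\label{e:kappa}
 \|\K_m(x,y)\|\le C\kappa(x,y),\qquad
 \kappa(x,y)=\frac{|x-y|^{2-D}\,e^{-m|x-y|/2}}{|x-y|+\rho(x)+\rho(y)} .
\end{equation}
Let $S_z=1+A_z(1+\log(1/\rho_z))$. Splitting into dyadic annuli, we find
\begin{equation}\label{e:schur}
 \int_{\Gamma\cap Q_{z'}}\kappa(x,y)\,d\sigma(y)\le C\,w_m(z-z')\,S_{z'},
 \qquad x\in\Gamma\cap Q_z .
\end{equation}

Fix $t_1\in\Gamma\cap Q_{z_1}$ and put $r=\rho(t_1)$. We integrate
$\prod_i\kappa(t_{i-1},t_i)$ over the other points, in two parts.

Suppose that all the points lie in $B(t_1,r/2)$. Then $\rho\asymp r$ at
these points and $\prod_iw_m(z_{i-1}-z_i)\ge c$. Project onto the tangent
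plane at $t_1$ and rescale by $r$. This part of the integral is at most
$Cr^{1-D}$ times the supremum of the $n$-fold convolution of
$|y|^{2-D}\ind_{|y|\le1}$ on $\R^{D-1}$. That function is in
$L^{n/(n-1)}$ because $n\ge D$, so the supremum is finite by Young's
inequality.

Otherwise some link of the cycle has length at least $r/(2n)$. On this
link, $\kappa\le Cr^{1-D}w_m(z_{i-1}-z_i)$. Removing it leaves two chains
attached to $t_1$, one of which may be empty. We integrate them from their
free ends by \eqref{e:schur}.

Finally we integrate over $t_1$ using \eqref{e:whit}, and obtain
\[
 \int_{\prod_i(\Gamma\cap Q_{z_i})}|W^m_{k,n}|\,d\sigma^n
 \le C\,N_{z_1}\prod_{i=1}^nS_{z_i}\prod_{i=1}^nw_m(z_{i-1}-z_i).
\]
By Lemmas \ref{l:N} and \ref{l:A}, $Z=\prod_iS_{z_i}$ has moments of all
orders. Lemma \ref{l:N} with this $Z$ concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

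We begin with some potential theory. Let $E_+\subset\R^D$ be a compact
smooth $D$-manifold with boundary $\Gamma$. Let $E_-$ be the closure of
its complement, and let $\nn$ be the unit normal pointing into $E_+$. A
superscript $\pm$ denotes a boundary value taken from $E_\pm$. We use the
following standard facts; see \cite[Chapter 7]{Tay} and \cite{HW}.
\begin{enumerate}
\item[(P1)] For $\psi\in C^\infty(\Gamma)$, the single layer potential
$w=G_m*(\psi\sigma)$ is continuous, is smooth up to $\Gamma$ from each
side, and satisfies
\[
 (\nabla w)^\pm(x)=\mathrm{p.v.}\!\int_\Gamma\nabla G_m(x-y)\psi(y)\,d\sigma(y)
 \mp\tfrac12\psi(x)\nn(x).
\]
The principal value defines a classical pseudodifferential operator of
order $0$ on $\Gamma$.
\item[(P2)] A pseudodifferential operator on $\Gamma$ of order less than
$1-D$ is of trace class and has a continuous kernel. Its trace is the
integral over the diagonal of the fibre trace of this kernel. By Lidskii's
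theorem it is also the sum of the eigenvalues, with algebraic
multiplicity.
\end{enumerate}

Let $\K_{m,k}$ be the operator with kernel \eqref{e:ker} on the $k$-forms
of $\Gamma$, which we identify with tangential forms. By \eqref{e:kappa}
the kernel is $O(|x-y|^{2-D})$. So the symbol of order $0$ vanishes, and
$\K_{m,k}$ has order $-1$. For $n\ge D$, the $n$-fold iterate of this
weakly singular kernel is continuous. Hence (P2) and \eqref{e:cyc} give
\begin{equation}\label{e:tr}
 \int_{\Gamma^n}W^m_{k,n}(t,\nn(t))\,d\sigma^n(t)=\tr\K_{m,k}^n
 =\sum_\lambda\lambda^n ,
\end{equation}
where the sum is over the eigenvalues of $\K_{m,k}$ and converges
absolutely.

\begin{lem}\label{l:trace}
The eigenvalues of $\K_{0,k}$ are real and lie in $[-1,1]$. The eigenvalue
$1$ has algebraic multiplicity $b_k(E_+)$, and $-1$ has algebraic
multiplicity $b_k(\Gamma)-b_k(E_+)$. For $0<|\lambda|<1$, the alternating
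sum over $k$ of the multiplicities of $\lambda$ is zero.
\end{lem}

\begin{proof}
Write $\K$ for $\K_{0,k}$ in all degrees, and $G=G_0$. Let
$\delta=-\sum_j\iota(e_j)\partial_j$, so that $d\delta+\delta d=-\Delta$.

\emph{Step 1: $\K$ commutes with $d$.}
For a smooth $k$-form $\alpha$ on $\Gamma$, put
\[
 J_\alpha=(\nn\wedge\alpha)\,\sigma,\qquad U_\alpha=\delta(G*J_\alpha).
\]
If $\tilde\alpha$ is a smooth extension of $\alpha$, then
$J_\alpha=d\ind_{E_+}\wedge\tilde\alpha$. Thus $dJ_\alpha=-J_{d\alpha}$,
and $dU_\alpha=J_\alpha+U_{d\alpha}$ in the sense of distributions. In
particular
\begin{equation}\label{e:U}
 \delta U_\alpha=0,\qquad dU_\alpha=U_{d\alpha}\qquad\text{off }\Gamma .
\end{equation}
By (P1),
\begin{equation}\label{e:jump}
 \tau U_\alpha^\pm=\tfrac12(\K\alpha\pm\alpha),\qquad
 \iota(\nn)U_\alpha^+=\iota(\nn)U_\alpha^- .
\end{equation}
Pulling back the second identity of \eqref{e:U} to $\Gamma$ gives
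$d\K=\K d$. At infinity, $U_\alpha=O(|x|^{1-D})$ and
$dU_\alpha=O(|x|^{-D})$.

\emph{Step 2: the action on cohomology.}
By the Mayer-Vietoris sequence of $\R^D=E_+\cup E_-$, restriction to
$\Gamma$ identifies $H^k(\Gamma)$ with $H^k(E_+)\oplus H^k(E_-)$. For
$k=0$, the second summand is to be replaced by the locally constant
functions on $E_-$ which vanish on its unbounded component.

Let $\alpha$ be closed. Then $U_\alpha$ is closed on both sides and tends
to $0$ at infinity. By \eqref{e:jump}, the class of $\alpha+\K\alpha$ is in
the first summand and the class of $\alpha-\K\alpha$ is in the second. So
$\K$ acts as $1$ on the first summand and as $-1$ on the second.

\emph{Step 3: exact eigenforms.}
Let $\alpha=d\beta\ne0$ be a smooth complex-valued form with
$\K\alpha=\lambda\alpha$. We show that $-1<\lambda<1$. Let
$\xi=\iota(\nn)U_\alpha^\pm$. For a smooth form $\zeta$ on $\Gamma$ of the
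same degree as $\beta$, Green's formula with \eqref{e:U} and
\eqref{e:jump} gives
\begin{equation}\label{e:green}
 \int_{E_\pm}\langle U_{d\zeta},U_\alpha\rangle\,dx
 =\mp\frac12\int_\Gamma\langle\K\zeta\pm\zeta,\xi\rangle\,d\sigma .
\end{equation}
There is no term at infinity, since $U_\alpha=dU_\beta=O(|x|^{-D})$.

If $\zeta$ is closed, both left-hand sides vanish. Adding the two
identities then gives $\int_\Gamma\langle\zeta,\xi\rangle\,d\sigma=0$.
This applies to the closed form $\K\beta-\lambda\beta$. Now take
$\zeta=\beta$ in \eqref{e:green}, and put
$q=-\int_\Gamma\langle\beta,\xi\rangle\,d\sigma$. We get
\[
 \int_{E_\pm}|U_\alpha|^2\,dx=\tfrac12(1\pm\lambda)\,q .
\]
The sum of the two integrals is $q$. It is positive, because $U_\alpha$
has the non-zero jump $\alpha$. If one of the integrals vanished, we would
have $\xi=0$ and so $q=0$. Hence both are positive, and $-1<\lambda<1$.

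\emph{Step 4: conclusion.}
Fix a complex number $\lambda\ne0$. The operator $\K$ is compact on $L^2$,
and $\K-\lambda$ is elliptic. By the Riesz theory and elliptic regularity,
for large $p$ the complex $\Omega$ of smooth forms on $\Gamma$ splits as
\[
 \Omega=F_\lambda\oplus(\K-\lambda)^p\Omega,\qquad
 F_\lambda=\ker(\K-\lambda)^p .
\]
Here $F_\lambda$ is the finite-dimensional generalized eigenspace, and
$\K-\lambda$ is bijective on the second summand. By Step 1 both summands
are subcomplexes. So the cohomology of $F_\lambda$ is the generalized
$\lambda$-eigenspace of $\K$ on $H^*(\Gamma)$, which is known from Step 2.

If $\lambda\notin(-1,1)$, then $F_\lambda$ contains no non-zero exact
form. Indeed, the exact forms in $F_\lambda$ make up an invariant
subspace, which has no eigenvector by Step 3. Thus $d=0$ on $F_\lambda$,
and $F_\lambda$ equals its cohomology. This gives the first two assertions.
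If $\lambda\in(-1,1)$, the complex $F_\lambda$ is acyclic, which gives the
third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(a) By Proposition \ref{p:int}, we may a.s.\ take $E_+=E_u$ and
$\Gamma=\lev_u$ above. By Lemma \ref{l:trace}, for $2n\ge D$,
\begin{align*}
 \tr\K_{0,k}^{2n}&=b_k(\lev_u)+\sum_{|\lambda|<1}\lambda^{2n},\\
 \tfrac12\tr\big(\K_{0,k}^{2n}+\K_{0,k}^{2n+1}\big)
 &=b_k(E_u)+\sum_{|\lambda|<1}\frac{1+\lambda}2\,\lambda^{2n}.
\end{align*}
Both sums decrease to $0$. The level set meets only a fixed finite family
of cubes $Q_z$, so the traces are integrable by \eqref{e:tr} and
Proposition \ref{p:int}. Dominated convergence gives \eqref{e:main}.

(b) Consider the field $t\mapsto(X(t_1),\dots,X(t_n))$ on the open set of
pairwise distinct points. Its level set at $(u,\dots,u)$ is $\lev_u^n$ up
to a $\sigma^n$-null set, and its normal Jacobian is $\prod_i|X'(t_i)|$.
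Under (KR$_n$), the weighted Kac-Rice formula \cite[Theorem 6.1]{AAL}
states that
\[
 \E\int_{\lev_u^n}F(t,X'(t))\,d\sigma^n
 =\int\E_{t,u}\Big(F(t,X'(t))\prod_i|X'(t_i)|\Big)\,p_t(u)\,dt
\]
for lower semicontinuous $F\ge0$. Apply it to the positive and negative
parts of $W^0_{k,n}(t,\nn(t))$, set equal to $0$ when a gradient vanishes.
Both results are finite by Proposition \ref{p:int}. By multilinearity,
their difference is \eqref{e:kr}.

(c) Let $\chi:\R^D\to[0,1]$ be smooth, equal to $0$ near the origin and to
$1$ outside the unit ball. Put
$W^{[\eta]}=W^0_{k,n}\prod_i\chi((t_{i-1}-t_i)/\eta)$. With $t_i^j$ the
$j$-th coordinate of $t_i$, define
\begin{equation}\label{e:Phi}
 \Phi^\eta_{k,n}(t)=(-1)^n\sum_{j_1,\dots,j_n=1}^D
 \frac{\partial^n}{\partial t_1^{j_1}\cdots\partial t_n^{j_n}}
 W^{[\eta]}\big(t,(e_{j_1},\dots,e_{j_n})\big).
\end{equation}
The divergence theorem in each variable gives
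\[
 \int_{\lev_u^n}W^{[\eta]}(t,\nn(t))\,d\sigma^n=\int_{E_u^n}\Phi^\eta_{k,n}(t)\,dt .
\]
Take expectations and let $\eta\to0$. Proposition \ref{p:int} provides the
domination on the left.
\end{proof}

\section{Proof of Theorem \ref{t:NS}}

The screening $m>0$ makes the integrals converge at infinity, but it moves
the eigenvalues away from $\pm1$. We locate them by a variational
principle. Throughout this section $k=0$ and $0<m\leq1$, and we write
$\K=\K_{m,0}$.

Let $\Gamma$ and $E_\pm$ be as in the previous section. For
$\varphi\in H^{1/2}(\Gamma)$ put
\[
 q_\pm(\varphi)=\min\Big\{\int_{E_\pm}\big(|\nabla w|^2+m^2w^2\big)\,dx:\
 w\in H^1(E_\pm),\ w|_\Gamma=\varphi\Big\}.
\]
The map $\psi\mapsto\varphi=(G_m*\psi\sigma)|_\Gamma$ is an isomorphism
from $H^{-1/2}(\Gamma)$ onto $H^{1/2}(\Gamma)$, and the single layer
potential is the minimizer on both sides. By (P1) and Green's formula,
\[
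 2q_\pm(\varphi)=\langle\varphi,\psi\mp\K^*\psi\rangle,
\]
and likewise for the associated bilinear forms. So $\K^*$ is compact and
self-adjoint for the scalar product $q_++q_-$, with Rayleigh quotient
$(q_--q_+)/(q_-+q_+)$. This is Poincar\'e's principle \cite{KPS}. By
ellipticity, the non-zero eigenvalues in this space are those of $\K$ on
$L^2$, with the same multiplicities. They lie in $[-1,1]$. For each sign
$s\in\{+,-\}$, the min-max theorem gives the following.
\begin{enumerate}
\item[(V1)] If $q_s\le\theta q_{-s}$ on a subspace of dimension $p$, with
$\theta<1/2$, then at least $p$ eigenvalues satisfy
$s\lambda\ge1-2\theta$.
\item[(V2)] If $q_{-s}\le\Lambda q_s$ on a subspace of codimension $p$,
with $\Lambda\ge1$, then at most $p$ eigenvalues satisfy
$s\lambda>1-1/\Lambda$.
\end{enumerate}

In the next two lemmas, $f$ is a smooth function with regular value $0$,
and $E_+=\{f\ge0\}$ is contained in $[-R-1,R+1]^D$. We put
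$b=b_0(\Gamma)$. By the Mayer-Vietoris sequence,
$b=b_0(E_+)+b_0(E_-)-1$.

\begin{lem}\label{l:low}
Suppose that $[-R-1,R+1]^D$ is covered by $J$ cubes of side $L$ with
disjoint interiors, and that $m^2L^2<1/2$. Then at least $b-2J$
eigenvalues of $\K$ satisfy $|\lambda|\ge1-2m^2L^2$.
\end{lem}

\begin{proof}
Fix a sign $s$. Consider the functions on $E_s$ which are constant on each
component and vanish on the unbounded one, if there is one. Extend such a
function to $E_{-s}$ by the minimizer for its boundary value $\varphi$.
This gives $w\in H^1(\R^D)$, depending linearly on $\varphi$.

Impose that $w$ has mean zero on each of the $J$ cubes. The bounded
components of $E_s$ lie in the union of the cubes. By Poincar\'e's
inequality in each cube,
\[
 q_s(\varphi)\le m^2\int_{E_s}w^2\le m^2L^2\int_{\R^D}|\nabla w|^2
 \le m^2L^2q_{-s}(\varphi).
\]
Apply (V1) for both signs.
\end{proof}

\begin{lem}\label{l:up}
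Let $h\le1$ be a power of $2$, and let $R\ge h^{-D}$. The number of
eigenvalues of $\K$ with $|\lambda|>1-ch^{2D(D+1)}$ is at most
\[
 b+1+CR^Dh+C\int_{[-4R,4R]^D}\rho^{-D}\ind_{\rho<Ch}\,dx .
\]
The constants depend only on $D$.
\end{lem}

\begin{proof}
Put $L=h^{-D}$. Let $B$ be the smallest box $[-jL,jL]^D$, $j\in\Z$, which
contains $[-R-2,R+2]^D$. It is a union of grid boxes of side $L$, and it
lies in $[-4R,4R]^D$.

\emph{Step 1: a covering.}
Let $c_0=c_0(D)$ be small. Partition $B$ into the maximal closed dyadic
cubes $Q$ whose side satisfies $\ell_Q\le h$ and
$\ell_Q\le c_0\min_Q\rho$. Since $\rho$ is $1$-Lipschitz, we have
$\ell_Q\asymp\min(h,\rho)$ on the tripled cube $3Q$. So the cubes $3Q$
have bounded overlap. Call $Q$ \emph{small} if $\ell_Q<h$. The number of
small cubes is at most $C\int_B\rho^{-D}\ind_{\rho<Ch}\,dx$.

Fix a sign $s$, and let $\mathcal Q$ be the family of cubes which meet
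$E_s$.

\emph{Step 2: extension across $\Gamma$.}
Let $w$ be the minimizer for $q_s(\varphi)$. If $Q\in\mathcal Q$, a point
$x\in3Q\setminus E_s$ is within distance $Cc_0\rho(x)$ of $\Gamma$. In a
good ball around $x$, $\Gamma$ is a graph with curvatures
$O(1/\rho(x))$. For small $c_0$, the point $x$ therefore has a unique
nearest point $\pi(x)\in\Gamma$. The reflected point $2\pi(x)-x$ lies in
$E_s$ and has the same nearest point. The reflection is thus injective,
and its differential and the inverse of its differential are bounded.
Extend $w$ by this reflection to a function $\tilde w$ on the union of the
cubes $3Q$, $Q\in\mathcal Q$. Then
\[
 \sum_{Q\in\mathcal Q}e_Q\le Cq_s(\varphi),\qquad\text{where }
 e_Q=\int_{3Q}|\nabla\tilde w|^2 .
\]

Let $\chi_Q$ be a cutoff equal to $1$ on $Q$, supported in $2Q$, with
$|\nabla\chi_Q|\le C/\ell_Q$. The function
$\tilde w\max_{Q\in\mathcal Q}\chi_Q$ has trace $\varphi$ on $\Gamma$, so
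it is a competitor for $q_{-s}(\varphi)$. Let $\mu_Q$ be the mean of
$\tilde w$ on $Q$. By Poincar\'e's inequality in $3Q$,
\begin{equation}\label{e:ext}
 q_{-s}(\varphi)\le C\sum_{Q\in\mathcal Q}\Big(e_Q+\ell_Q^{-2}\int_{3Q}\tilde w^2\Big)
 \le C\sum_{Q\in\mathcal Q}\big(e_Q+\ell_Q^{D-2}\mu_Q^2\big).
\end{equation}

\emph{Step 3: linear conditions.}
Mark the following cubes of $\mathcal Q$:
\begin{itemize}
\item the small cubes, and the cubes touching a small cube;
\item the cubes meeting the boundary of a grid box;
\item for each component of $E_s$, one cube meeting it.
\end{itemize}
At most $CR^Dh^{1-D}/L=CR^Dh$ cubes of side $h$ are of the second kind. So
the number of marked cubes is at most
\begin{equation}\label{e:marks}
 b_0(E_s)+CR^Dh+C\int_B\rho^{-D}\ind_{\rho<Ch}\,dx .
\end{equation}
Impose $\mu_Q=0$ for every marked cube. These are continuous linear
conditions on $\varphi$.

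Let $Q\in\mathcal Q$ be unmarked. Follow a path in $E_s$ from $Q$ towards
a marked cube, and stop at the first marked cube that it meets. After
removing repetitions, we get a chain of touching cubes of $\mathcal Q$.
All have side $h$ and lie in the grid box $B_Q$ containing $Q$, so there
are at most $(L/h)^D$ of them. Two consecutive cubes $Q',Q''$ satisfy
$Q''\subset3Q'$, whence $h^{D-2}|\mu_{Q'}-\mu_{Q''}|^2\le Ce_{Q'}$. By the
Cauchy-Schwarz inequality,
\[
 h^{D-2}\mu_Q^2\le C(L/h)^D\sum_{Q'\in\mathcal Q,\ Q'\subset B_Q}e_{Q'} .
\]
Summing over $Q$ and using \eqref{e:ext}, we obtain
\[
 q_{-s}(\varphi)\le C(L/h)^{2D}q_s(\varphi)=Ch^{-2D(D+1)}q_s(\varphi)
\]
on a subspace whose codimension is at most \eqref{e:marks}. Apply (V2) for
both signs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:NS}]
The field $X$ satisfies (H1) and (H2) with the same bounds on all unit
cubes. Since $\sum_zw_m(z)\le C/m$, Proposition \ref{p:int} shows that the
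integral defining $a_n$ converges absolutely. By \eqref{e:whit} and Lemma
\ref{l:N}, $\nu<\infty$.

\emph{Step 1: a compact window.}
For an integer $R$, take $\chi_R:\R^D\to[0,1]$ smooth, equal to $1$ on
$[-R,R]^D$ and to $0$ outside $[-R-1,R+1]^D$, with derivatives bounded
uniformly in $R$. Put
\[
 f_R=\chi_R\,(X-u)-(1-\chi_R),\qquad \Gamma_R=\{f_R=0\}.
\]
We claim that $f_R$ satisfies (H1) and (H2) at level $0$ with
$\gamma=3/2$, uniformly in $R$ and in the unit cube. Only (H2) needs an
argument. Let $r$ be small and $\eta=1/(2D+2)$.

If $\chi_R(t)\ge r^\eta$, the inequalities of (H2) confine $(X(t),X'(t))$
to a set of volume at most $Cr^{D+2}\chi_R(t)^{-D-1}\le Cr^{D+3/2}$. If
$\chi_R(t)<r^\eta$, they force $|X(t)-u|\ge r^{-\eta}/2$, which has
probability $O(r^{D+2})$. This proves the claim.

The sets $\Gamma_R$ and $\lev_u$ coincide in $[-R,R]^D$. By \eqref{e:whit}
and Lemma \ref{l:N}, the expected number of components of either set which
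meet the shell $\{R\le|t|_\infty\le R+1\}$ is $O(R^{D-1})$. Hence
\begin{equation}\label{e:limb}
 (2R)^{-D}\,\E\,b_0(\Gamma_R)\longrightarrow\nu\qquad(R\to\infty).
\end{equation}

Fix $n\ge D$, put $m=1/n$, and let $\K_R$ be the operator $\K$ on
$\Gamma_R$. Split the integral \eqref{e:tr} according to the cubes
$Q_{z_i}$. The terms with all cubes inside $[-R,R]^D$ are the same for
$\Gamma_R$ and for $\lev_u$. By stationarity, the terms for $\lev_u$ with
$Q_{z_1}\subset[-R,R]^D$ have total expectation $(2R)^Da_n$. The terms in
which these two sums differ contribute $O_n(R^{D-1})$, by Proposition
\ref{p:int} and the exponential decay of $w_m$. Thus
\begin{equation}\label{e:lima}
 (2R)^{-D}\,\E\tr\K_R^{2n}\longrightarrow a_n\qquad(R\to\infty).
\end{equation}
The same proposition gives, with $C$ independent of $n$ and $R$,
\begin{equation}\label{e:crude}
 \E\tr\K_R^{2D}\le CR^Dn^{2D}.
\end{equation}

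\emph{Step 2: the lower bound.}
Apply Lemma \ref{l:low} with $L=n^{1/4}$, so that $m^2L^2=n^{-3/2}$. Since
$(1-2n^{-3/2})^{2n}\ge1-4n^{-1/2}$,
\[
 \tr\K_R^{2n}\ge b_0(\Gamma_R)\big(1-4n^{-1/2}\big)-2J .
\]
We can take $J$ with $J/(2R)^D\to n^{-D/4}$. Now \eqref{e:limb} and
\eqref{e:lima} give the left inequality of \eqref{e:rate}.

\emph{Step 3: the upper bound.}
Apply Lemma \ref{l:up} with $h\asymp n^{-1/(4D(D+1))}$. By Lemma
\ref{l:N} with $\gamma'=1$, the expected number of eigenvalues with
$|\lambda|>1-cn^{-1/2}$ is at most $\E\,b_0(\Gamma_R)+1+CR^Dh$. Each of
them contributes at most $1$ to $\tr\K_R^{2n}$. The other eigenvalues
contribute at most $(1-cn^{-1/2})^{2n-2D}\tr\K_R^{2D}$. Using
\eqref{e:crude} and letting $R\to\infty$, we get
\[
 a_n\le\nu+Ch+Cn^{2D}e^{-c\sqrt n}.
\]
This is the right inequality of \eqref{e:rate}.

Finally, the weighted Kac-Rice formula, used as in the proof of Theorem
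\ref{t:main}(b), writes $a_n$ as an absolutely convergent integral over
$Q_0\times(\R^D)^{2n-1}$. By stationarity we may fix $t_1=0$. This gives
\eqref{e:NS}.
\end{proof}

\section{Some extensions and applications}

\subsection{The Euler characteristic}

Under the hypotheses of Theorem \ref{t:main}, the last assertion of Lemma
\ref{l:trace} gives, for every $n$ with $2n\ge D$,
\[
 \sum_k(-1)^k\,\tfrac12\big(I_{k,2n}+I_{k,2n+1}\big)=\E\,\chi(E_u).
\]
The errors in \eqref{e:main} thus cancel exactly in the alternating sum.
The expected Euler characteristic is already obtained at the first order,
and the higher orders serve to separate its summands.

\subsection{No formula of finite order}

\begin{prop}\label{p:no}
Let $N\ge1$. There is no identity
\[
 b_0(\partial E)=F_0+\sum_{n=1}^N\int_{(\partial E)^n}F_n\,d\sigma^n,
\]
valid for all compact smooth $D$-manifolds $E\subset\R^D$, in which $F_0$
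is a constant, $F_n$ depends only on the $n$ points and the germs of $E$
at these points, and the integrals converge absolutely.
\end{prop}

\begin{proof}
Take two disjoint balls and $N+1$ disjoint thin tubes joining them. For
$\omega\in\{0,1\}^{N+1}$, let $E_\omega$ be the union of the balls and the
tubes with $\omega_j=1$, smoothed near the ends of these tubes. Each
$n$-fold integral is a sum of terms depending on at most $n$ coordinates
of $\omega$. So the right-hand side is a polynomial in $\omega$ of degree
at most $N$. But $b_0(\partial E_\omega)$ equals $1+\prod_j(1-\omega_j)$
if $D\ge3$, and $\sum_j\omega_j+2\prod_j(1-\omega_j)$ if $D=2$. In both
cases it has degree $N+1$.
\end{proof}

A deterministic smooth function with regular value $u$ satisfies (H1) and
(H2). So no such identity can hold in expectation for all the fields of
Theorem \ref{t:main} either.

\subsection{Manifolds and higher codimension}\label{s:man}

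Let $M\subset\R^N$ be a closed smooth submanifold of dimension $D_0<N$.
Let $Y:M\to\R$ satisfy (H1), and assume that $(Y(p),Y'(p))$ has a density
bounded uniformly in $p$. Let $\pi$ be the projection onto $M$ in a
tubular neighbourhood of small radius $a$. Choose a smooth function $\phi$
on $\R^N$ which equals $\mathrm{dist}(\cdot,M)^2$ in the tube and is at
least $a^2$ outside it. Choose a smooth non-increasing $\chi$ on
$[0,\infty)$, equal to $1$ near $0$ and supported in $[0,a^2)$. Put
\[
 X=\chi(\phi)\,(Y\circ\pi-u)-\phi .
\]

\begin{cor}\label{c:man}
The field $X$ satisfies the hypotheses of Theorem \ref{t:main} on $\R^N$
at level $0$, and $\{X\ge0\}$ is homotopy equivalent to $\{Y\ge u\}$. So
\eqref{e:main} and \eqref{e:orth} give $\E\,b_k(\{Y\ge u\})$ for every $k$.
\end{cor}

\begin{proof}
The set $\{X\ge0\}$ meets the normal fibre at $p$ in a closed ball centred
at $p$ if $Y(p)\ge u$, and misses it otherwise. This gives the homotopy
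equivalence, and $\{X\geq0\}$ lies in the tube. Condition (H1) is clear.

To check (H2), let $r$ be small and suppose that $|X|\le r^2$ and
$|X'|\le r$ at some point. If $\chi$ were not locally equal to $1$ there,
then $\phi\ge c$ and so $Y\circ\pi>u$. The radial derivative of $X$ would
then be at most $-2\sqrt\phi$, a contradiction. Therefore
$\sqrt\phi\le r$, $|Y\circ\pi-u|\le2r^2$ and $|Y'\circ\pi|\le Cr$. The
integral in (H2) is at most $Cr^{N-D_0}r^{D_0+2}=Cr^{N+2}$.
\end{proof}

Now let $Z:S^D\to\R^d$, with $1\le d\le D$, satisfy (H1). Assume that
$(Z(p),\theta^\top Z'(p))$ has a density bounded uniformly in $p\in S^D$
and $\theta\in S^{d-1}$. Corollary \ref{c:man} applies at level $0$ to
\[
 Y(p,\theta)=\langle\theta,Z(p)\rangle,\qquad (p,\theta)\in S^D\times S^{d-1}.
\]
Since $0$ is a.s.\ a regular value of $Y$, the zero set $\lev$ of $Z$ is a
manifold, and $E=\{Y\ge0\}$ is homotopy equivalent to its interior. This
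interior is a bundle of open hemispheres over $S^D\setminus\lev$. By
Alexander duality,
\[
 b_0(\lev)=1+b_{D-1}(E)-b_D(E),\qquad
 b_k(\lev)=b_{D-1-k}(E)\quad(0<k<D-1).
\]
The remaining number $b_{D-1}(\lev)$ equals $b_0(\lev)$ if $d=1$ and is
zero otherwise. We thus obtain all the expected Betti numbers of $\lev$, in
every codimension.

\section{Examples}

\subsection{Stationary Gaussian fields and the random plane wave}

Let $X$ be a smooth centred stationary Gaussian field with covariance
function $r$. Assume that $X'(0)$ is non-degenerate, and that so are the
values of $X$ at distinct points. Take $u=0$. Given $t_1,\dots,t_{2n}$,
put $v_i=g_{1/n}(t_{i-1}-t_i)$ and define $2n\times2n$ matrices by
\[
 \Sigma_{ij}=r(t_i-t_j),\qquad
 B_{ij}=\langle v_i,r'(t_i-t_j)\rangle,\qquad
 A_{ij}=-\langle v_i,r''(t_i-t_j)v_j\rangle .
\]
Given that all $X(t_i)$ vanish, the variables $\langle v_i,X'(t_i)\rangle$
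are centred Gaussian with covariance $A-B\Sigma^{-1}B^\top$. Recall that
the hafnian of a symmetric matrix is the sum, over all pairings of the
indices, of the products of the paired entries. Wick's rule and Theorem
\ref{t:NS} give
\begin{equation}\label{e:haf}
 \nu=\lim_{n\to\infty}\frac1{(2\pi)^n}\int_{(\R^D)^{2n-1}}
 \frac{\haf\big(A-B\Sigma^{-1}B^\top\big)}{\sqrt{\det\Sigma}}\,
 dt_2\cdots dt_{2n},\qquad t_1=0 .
\end{equation}

This applies to the Bargmann-Fock field, $r(z)=e^{-|z|^2/2}$. It also
applies to the random plane wave, for which
\[
 r(z)=J_0(|z|),\qquad g_{1/n}(z)=\frac{K_1(|z|/n)}{\pi n}\,\frac z{|z|}.
\]
To check non-degeneracy in this case, suppose that
$\sum_jc_je^{i\langle t_j,(\cos\theta,\sin\theta)\rangle}=0$ for all real
$\theta$, hence for all complex $\theta$. Fix $\mathrm{Re}\,\theta$
generic and let $\mathrm{Im}\,\theta\to\infty$. The exponentials have
distinct rates of growth, so all $c_j$ vanish. Thus \eqref{e:haf} is an
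exact expression for the constant studied in \cite{BS,NS09}.

\subsection{Spherical harmonics and random polynomial systems}

Random spherical harmonics and Kostlan polynomials of positive degree have
a non-degenerate $1$-jet at each point of $S^D$. Section \ref{s:man}
therefore gives the expected Betti numbers of their zero sets, and of the
common zeros of independent copies, in every fixed degree. These ensembles
are finite-dimensional, so (KR$_n$) fails for large $n$. One uses
\eqref{e:orth}, where the probabilities are Gaussian orthant
probabilities.

\subsection{Shot-noise with a Gaussian background}

Let $X=Y+S$, where $Y$ is a Gaussian field as in the first example and
\[
 S(t)=\sum_j\beta_j\phi(t-x_j)
\]
is an independent shot-noise field. Here $(x_j)$ is a Poisson process of
intensity $1$, $\phi\in C_c^\infty(\R^D)$, and the i.i.d.\ impulses
$\beta_j$ have moments of all orders. Then (H1) holds, and
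$(X(0),X'(0))$ has a bounded density. Applying the Gaussian Kac-Rice
formula conditionally on $S$ shows that \eqref{e:NS} holds.

Because the weight is multilinear, the integrand in \eqref{e:NS} can be
read off the characteristic function. With $v_i$ as above, write
$\ell(F)=\sum_i\big(\theta_iF(t_i)+s_i\langle v_i,F'(t_i)\rangle\big)$ and
\[
 \Psi(\theta,s)=-\tfrac12\Var\ell(Y)
 +\int_{\R^D}\E\big(e^{i\beta_1\ell(\phi(\cdot-x))}-1\big)\,dx .
\]
By Fourier inversion the integrand is
\[
 \frac{(-1)^n}{(2\pi)^{2n}}\int_{\R^{2n}}e^{-iu\sum_i\theta_i}\,
 \frac{\partial^{2n}e^{\Psi(\theta,s)}}{\partial s_1\cdots\partial s_{2n}}
 \bigg|_{s=0}\,d\theta ,
\]
where the Gaussian term of $\Psi$ ensures convergence. This expresses the
density of components of a non-Gaussian field, at every level $u$, in
terms of the covariance of $Y$, the kernel $\phi$ and the law of the
impulses.

\end{document}
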